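\documentclass[11pt,oneside,fleqn]{article}

\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\allowdisplaybreaks
\newcommand{\p}{\partial}
\newcommand{\DD}{\mathrm{D}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ad}{\mathop{\rm ad}\nolimits}
\newcommand{\dmax}{\mathsf{d}}
\newcommand{\ve}{\varepsilon}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\par\noindent {\LARGE\bf
Maximal dimension of Lie invariance algebras\\ and length of group classification lists\\ for partial differential equations
\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
Lie showed that an ordinary differential equation of order $p\geqslant3$ has at most $p+4$ independent point symmetries.
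We find the counterpart of this bound for partial differential equations.
For any fixed number~$n$ of independent variables, the greatest finite dimension of the maximal Lie invariance algebra of a scalar equation of order~$p$ equals $p^{2^{n-1}}$ up to a bounded factor, and all dimensions in a range of this size occur.
The proof rests on a B\'ezout-type theorem for overdetermined linear systems, in which the exponent $2^{n-1}$ is shown to be exact.
For linear systems, this also gives the true order of growth in Kolchin's problem on the typical differential dimension.
For an arbitrary class of differential equations, we bound the number of classification cases that differ in the dimension or in the functional arbitrariness of their algebras.
For nonlinear wave equations in $n$ space variables, both this number and the greatest finite dimension are doubly exponential in~$n$.
}\par\vspace{2mm}

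\section{Introduction}

The group classification of a class of differential equations lists, up to equivalence, the equations of the class together with their maximal Lie invariance algebras~\cite{ovsi82}.
A representative result is that of Bihlo, Dos Santos Cardoso-Bihlo and Popovych~\cite{bihl12} for nonlinear wave equations of the form
\begin{equation}\label{eq:Wave1D}
u_{tt}=f(x,u_x)u_{xx}+g(x,u_x).
\end{equation}
Their list has 22 cases, and its largest algebra is seven-dimensional.
The algebraic method used there was later extended in several directions~\cite{kuru24,vane20}, and new lists continue to appear, see, e.g.,~\cite{boyk26}.
The authors of~\cite{bihl12} observed that all published lists had finitely many cases.
They also doubted that the available methods could cope with the much wider classes that arise in applications.
This leads to two questions that concern all classes at once.
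How large can a finite-dimensional maximal Lie invariance algebra be?
How many cases can a classification have?

For a single ordinary differential equation of order~$p$, the first question was answered by Lie.
The greatest dimension is~$8$ for $p=2$ and $p+4$ for $p\geqslant3$, see~\cite[Chapter~6]{olve95}.
For systems of such equations, see~\cite{kess22} and references therein.
For partial differential equations, sharp bounds are known in particular classes.
For example, hyperbolic second-order equations of generic type in the plane have at most nine independent contact symmetries~\cite{the08}.
As to the second question, differential elimination splits a class into finitely many cases according to the size of the algebra~\cite{lisl06,reid91}, see also~\cite{frei20}.
The termination of these algorithms does not by itself tell how many cases there are.

Lie symmetries are solutions of an overdetermined linear system, so both questions are tied to an old problem about such systems.
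Suppose that a linear system of order~$p$ in~$n$ independent variables and one unknown has a finite-dimensional solution space.
If the coefficients are constant, B\'ezout's theorem bounds the dimension by~$p^n$.
For variable coefficients this fails.
Janet's system $U_{yy}=0$, $U_{xx}=yU_{zz}$ has 12 independent solutions~\cite{jane29}, and its analogue of order~$p$ has about $p^4/2$ of them.
Kolchin asked for bounds of this kind, and more generally for bounds on the typical differential dimension~\cite[Section~IV.17]{kolc73}.
Grigoriev~\cite{grig05} proved for linear systems with $m$ unknowns the bound $m(4n^2mp)^{2n4^{n-1}}$.
Le\'on S\'anchez~\cite{leon19} obtained bounds of Ackermann type for nonlinear systems, and the optimal bound~$p^2$ for $n=2$, $m=1$.
We know of no earlier lower bound whose exponent grows exponentially with~$n$.

The purpose of this paper is to determine the true order of growth in these problems.
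Denote by $\dmax(n,p)$ the greatest finite dimension of the maximal Lie invariance algebra of a single equation of order~$p$ for one function of~$n$ variables.
The main result, Theorem~\ref{thm:Main}, states that for $n\geqslant2$ and $p\geqslant2^n+n$
\begin{equation}\label{eq:Main}
\Bigl\lfloor\frac{p-n}{2^n}\Bigr\rfloor^{2^{n-1}}\leqslant\dmax(n,p)\leqslant\bigl(18(n+1)p\bigr)^{2^{n-1}}.
\end{equation}
Thus Lie's linear growth in~$p$ is the first term of the sequence $p$, $p^2$, $p^4$, $p^8$,~\dots.
The same exponent~$2^{n-1}$ is exact for linear systems.
We also show that the multidimensional analogue of the class~\eqref{eq:Wave1D} has a doubly exponential number of classification cases.

The upper bound for linear systems adapts Dub\'e's method of cone decompositions~\cite{dube90}.
This method was carried over to noncommutative algebras by Aschenbrenner and Leykin~\cite{asch09}.
Related doubly exponential bounds are due to Chistov and Grigoriev~\cite{chis09} and, for graded ideals, to Kondratieva~\cite{kond20}.
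The main novelty is the matching lower bound.
Like the construction of Mayr and Meyer for polynomial ideals~\cite{mayr82}, it is based on repeated squaring.
Here, however, the solution space stays finite-dimensional, which B\'ezout's theorem rules out for constant coefficients, and each squaring costs only one variable.
To keep the exponent exact for symmetries, we use the Lie bracket to remove one variable from the determining equations.

The paper is arranged as follows.
Section~\ref{sec:Background} fixes the notions that measure the size of solution spaces and of invariance algebras.
The upper and the lower bounds for linear systems are proved in Sections~\ref{sec:Upper} and~\ref{sec:Lower}, respectively.
In Section~\ref{sec:DetEqs} the upper bounds are applied to determining equations.
Equations with large invariance algebras are constructed in Section~\ref{sec:Extremal}, which completes the proof of~\eqref{eq:Main}.
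Section~\ref{sec:Wave} deals with wave equations.
The consequences for group classification and the remaining problems are discussed in Section~\ref{sec:Conclusion}.

\section{Dimension functions of linear systems and of invariance algebras}\label{sec:Background}

All functions are analytic over $\KK=\mathbb R$ or $\KK=\mathbb C$, and all domains are connected.
A \emph{generic point} is a point outside the zero set of a suitable nonzero analytic function.
We write $\NN=\{0,1,2,\dots\}$, and $n$, $m$ and~$p$ are positive integers.

Consider a homogeneous linear system $g_1=\dots=g_s=0$ of order at most~$p$ for unknowns $U^1,\dots,U^m$ on a domain in~$\KK^n$.
Let $K$ be the field of fractions of the ring of analytic functions on this domain, and let $\mathcal D=K[\p_1,\dots,\p_n]$.
We regard the~$g_i$ as elements of the free left module~$\mathcal D^m$, which has the $K$-basis of derivatives $\p^\alpha U^\mu$, $\alpha\in\NN^n$.
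Infinite systems of order at most~$p$ are also allowed, since a maximal $K$-independent subset of their equations has the same solutions.
Set
\[
I=\sum_{i=1}^s\mathcal Dg_i,\qquad
I_k=\bigl\langle\p^\alpha g_i\mid|\alpha|\leqslant k-p,\ 1\leqslant i\leqslant s\bigr\rangle_K .
\]
We order the derivatives lexicographically by the tuples $(|\alpha|,\alpha,\mu)$.
The \emph{leader} of a nonzero element of~$\mathcal D^m$ is the highest derivative that it contains.
A derivative is \emph{parametric} if it is not the leader of an element of~$I$.

We use the Riquier--Janet existence theorem~\cite{jane29,riqu10} in the following form.
At a generic point, any convergent choice of values of the parametric derivatives defines a unique analytic solution.
The other derivatives of order at most~$k$ are linear combinations of parametric derivatives of order at most~$k$.

\begin{definition}
The \emph{dimension function} $h(k)$ of a linear system is the number of its parametric derivatives of order at most~$k$.
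Equivalently, it is the dimension of the space of $k$-jets of solutions at a generic point.
For large~$k$ it coincides with the \emph{dimension polynomial}.
If the leading term of this polynomial is $ek^\tau/\tau!$, then $\tau$ is the \emph{differential type} and $e$ is the \emph{typical dimension} of the system.
The \emph{rank} of the system is $\lim_{k\to\infty}h(k)$.
\end{definition}

Loosely speaking, the general solution depends on $e$ arbitrary functions of $\tau$ variables.
If $\tau=0$, then $e$ is the rank, which is the dimension of the solution space at a generic point.
At any other point this dimension cannot be greater, because finitely many independent germs of solutions remain independent at a nearby generic point.

Now consider a possibly nonlinear system of order~$p$ with independent variables $x=(x_1,\dots,x_n)$ and dependent variables $u=(u^1,\dots,u^m)$.
Put $z=(x,u)$ and $N=n+m$.
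We take the system in a solved form
\begin{equation}\label{eq:Solved}
w=\Theta(z,v),
\end{equation}
where the tuples $v$ and~$w$ together consist of all derivatives of~$u$ of orders $1,\dots,p$, and $\Theta$ is defined on a product of domains.
A class of differential equations is obtained when $\Theta$ is expressed through arbitrary elements that run through some set, cf.~\cite[Section~2]{bihl12}.

A vector field~$Q$ on the $z$-space is a Lie symmetry of~\eqref{eq:Solved} if
\begin{equation}\label{eq:Criterion}
Q_{(p)}(w-\Theta)\big|_{w=\Theta}=0,
\end{equation}
where $Q_{(p)}$ is the $p$th prolongation of~$Q$~\cite{olve95,ovsi82}.
Expanding~\eqref{eq:Criterion} in a Taylor series with respect to~$v$ gives the \emph{determining system}.
It is a linear system of order at most~$p$ for the $N$ components of~$Q$, with $N$ independent variables.

\begin{definition}
The \emph{maximal Lie invariance algebra}~$\mathfrak g_\Theta$ is the algebra of germs of solutions of the determining system at a generic point.
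Its dimension function and dimension polynomial are those of the determining system.
\end{definition}

The dimension function of~$\mathfrak g_\Theta$ is invariant under point transformations.
It records the dimension of generic orbits, the dimension of the algebra and, when the latter is infinite, its functional arbitrariness.

\section{Upper bounds for linear systems}\label{sec:Upper}

A subset of~$\NN^\nu$ is a \emph{down-set} if it is closed under decreasing coordinates.
A \emph{cone} is a set $C=\gamma+\NN^J$, where $\gamma\in\NN^\nu$, $J\subseteq\{1,\dots,\nu\}$ and $\NN^J$ consists of the tuples supported in~$J$.
We put $\dim C=|J|$ and $\deg C=|\gamma|$.
The following lemma is due to Dub\'e~\cite{dube90}, and we include its short proof.

\begin{lemma}\label{lem:Cones}
Any nonempty down-set $A\subseteq\NN^\nu$ has a finite partition into cones with the following properties.
\begin{enumerate}\itemsep=0ex
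\item[\rm(i)] The cone of degree zero has the greatest dimension among all cones contained in~$A$.
\item[\rm(ii)] For each cone of degree $d>0$, the partition has a cone of degree $d-1$ and of at least the same dimension.
\end{enumerate}
\end{lemma}

\begin{proof}
By Dickson's lemma, down-sets satisfy the descending chain condition.
So we may assume that the assertion holds for all nonempty down-sets properly contained in~$A$.
Choose $J$ of greatest cardinality with $\NN^J\subseteq A$.
Every cone contained in~$A$ has dimension at most~$|J|$.
If $A=\NN^J$, we are done.
Otherwise $A$ contains a unit vector~$e_i$ with $i\notin J$, and
\[
A=A_0\sqcup(e_i+A_1),\qquad A_0=\{\gamma\in A\mid\gamma_i=0\},\qquad A_1=\{\gamma\mid\gamma+e_i\in A\}.
\]
Both $A_0$ and~$A_1$ are nonempty down-sets contained in~$A$.
We have $A_0\ne A$ since $e_i\notin A_0$, and $A_1\ne A$ since otherwise $\NN^{J\cup\{i\}}\subseteq A$.
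Join the partition of~$A_0$ with the shifted partition of~$A_1$.
The cone of degree zero has dimension~$|J|$, which gives~(i), and also~(ii) for the cone with vertex~$e_i$.
For all other cones, (ii) is inherited.
\end{proof}

\begin{theorem}\label{thm:Upper}
Consider a linear system of order at most~$p$ with $n$ independent variables and $m$ unknowns.
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] If its differential type~$\tau$ is less than~$n$, then its typical dimension is at most $\frac12(6mp)^{2^{n-\tau-1}}$.
In particular, its rank is either infinite or at most $\frac12(6mp)^{2^{n-1}}$.
\item[\rm(b)] Its dimension polynomial belongs to a set of at most $(12mp)^{2^n}$ polynomials, which depends only on $n$, $m$ and~$p$.
\item[\rm(c)] Its dimension function is determined by the sets of leaders of the spaces~$I_k$ with $k\leqslant\kappa:=(n+1)(6mp)^{2^n}$.
\end{enumerate}
\end{theorem}

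\begin{proof}
\emph{Two families of down-sets.}
For $\mu=1,\dots,m$ let
\[
A^\mu=\bigl\{(\alpha,l)\in\NN^{n+1}\mid\p^\alpha U^\mu\text{ is not the leader of an element of }I_{|\alpha|+l}\bigr\}.
\]
These are down-sets because $I_k\subseteq I_{k+1}$ and $\p_iI_k\subseteq I_{k+1}$.
Together they contain $m\binom{k+n}n-\dim I_k$ points with sum of coordinates~$k$.

Let $Z\subseteq\mathcal D^s$ be the left module of tuples $(P_1,\dots,P_s)$ with $\sum_iP_ig_i=0$.
Denote the generators of~$\mathcal D^s$ by $V^1,\dots,V^s$, order their derivatives as above, and let
\[
\tilde A^i=\bigl\{(\alpha,l)\in\NN^{n+1}\mid\p^\alpha V^i\text{ is not the leader of an element of }Z\bigr\}.
\]
These are also down-sets.
The space $I_k$ is the quotient of the space of tuples of order at most $k-p$ by its intersection with~$Z$.
Hence the sets~$\tilde A^i$ together contain $\dim I_k$ points with sum of coordinates $k-p$.

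Partition all nonempty sets $A^\mu$ and~$\tilde A^i$ according to Lemma~\ref{lem:Cones}.
Put $d(C)=\deg C$ for the cones of the first family and $d(C)=\deg C+p$ for those of the second.
The two counts add up to the identity
\begin{equation}\label{eq:Series}
\sum_C\frac{t^{d(C)}}{(1-t)^{\dim C}}=\frac m{(1-t)^{n+1}}.
\end{equation}

\emph{Counting the cones.}
Let $c_j$ be the number of cones of dimension~$j$, and set
\[
b_j=p+c_j+c_{j+1}+\dots+c_{n+1},\qquad
R_j=\sum_{\dim C>j}\binom{d(C)}{\dim C-j}.
\]
Suppose that $\dim C\geqslant j$ and $d(C)\geqslant p$.
By property~(ii), each of the values $p,\dots,d(C)$ is taken by~$d$ on a cone of dimension at least~$j$.
Therefore $d(C)<b_j$ whenever $\dim C\geqslant j$.
A cone of dimension $n+1$ can occur only in the down-set $\NN^{n+1}$.
By~(i) it is then the only cone of its partition, and so $d(C)\leqslant p$.

Expand~\eqref{eq:Series} in powers of $1-t$, using $t^d=\sum_r(-1)^r\binom dr(1-t)^r$.
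The coefficient of $(1-t)^{-n-1}$ gives $c_{n+1}=m$.
The coefficient of $(1-t)^{-j}$ gives $c_j\leqslant R_j$ for $0\leqslant j\leqslant n$.
Put $\varrho=6mp$ and $B_j=\varrho^{2^{n-j}}$.
We prove by descending induction that
\begin{equation}\label{eq:Estimates}
R_j\leqslant B_j/3,\qquad b_j\leqslant B_j/2,\qquad 0\leqslant j\leqslant n.
\end{equation}
For $j=n$ we have $R_n\leqslant mp$ and $b_n\leqslant p+m+mp\leqslant\varrho/2$.
Let $j<n$.
The cones of dimension $j+r\leqslant n$ contribute to~$R_j$ at most
\[
\frac{b_{j+r}^{\,r+1}}{r!}\leqslant\frac{B_{j+r}^{\,r+1}}{2^{r+1}r!}\leqslant\frac{B_j}{2^{r+1}r!},
\]
since $r+1\leqslant2^r$.
The cones of dimension $j+r=n+1$ contribute at most $mp^r/r!\leqslant(\varrho/6)^r/r!$.
This obeys the same bound, since $r\leqslant2^{r-1}=2^{n-j}$.
Summing over $r\geqslant1$ gives $R_j\leqslant\frac12(\exp\frac12-1)B_j<B_j/3$.
Finally, $b_j\leqslant b_{j+1}+R_j\leqslant B_j/12+B_j/3<B_j/2$.

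\emph{Parametric derivatives.}
The derivative $\p^\alpha U^\mu$ is parametric if and only if the whole ray $\{\alpha\}\times\NN$ lies in~$A^\mu$.
Call a cone $\gamma+\NN^J$ of the first family \emph{long} if $n+1\in J$.
A ray contained in~$A^\mu$ meets exactly one long cone.
Conversely, a ray that meets a long cone is contained in the down-set~$A^\mu$.
Thus the projections of the long cones to~$\NN^n$ partition the set of parametric derivatives, and
\begin{equation}\label{eq:SeriesH}
\sum_kh(k)t^k=\sum_{C\text{ long}}\frac{t^{d'(C)}}{(1-t)^{\dim C}},\qquad 0\leqslant d'(C)\leqslant d(C),
\end{equation}
where $d'(C)$ is the degree of the projection of~$C$.
The typical dimension is the number of long cones of dimension $\tau+1$.
It does not exceed $b_{\tau+1}$, and so~\eqref{eq:Estimates} gives~(a).

The dimension polynomial is determined by the coefficients of $(1-t)^{-j}$, $1\leqslant j\leqslant n+1$, in~\eqref{eq:SeriesH}.
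They are integers.
The last one lies between $0$ and~$m$, and the others do not exceed $c_j+R_j\leqslant2B_j/3$ in absolute value.
This leaves at most $(m+1)\prod_{j=1}^n2B_j\leqslant(2\varrho)^{2^n}$ possibilities, which proves~(b).

Let $\beta$ be a minimal element of the complement of~$A^\mu$, and let $\beta_i>0$.
Then $\beta-e_i$ lies in one of the cones $\gamma+\NN^J$ of~$A^\mu$.
Here $i\notin J$, since $\beta\notin A^\mu$.
Hence $\beta_i=\gamma_i+1\leqslant b_0$, and $|\beta|\leqslant\kappa$.
So each set~$A^\mu$ is determined by its points with sum of coordinates at most~$\kappa$, which proves~(c).
\end{proof}

\section{Linear systems with large solution spaces}\label{sec:Lower}

For an analytic germ~$F$, we write $\deg_sF<b$ if $\p_s^bF=0$.
This means that $F$ is a polynomial in~$s$ of degree less than~$b$, whose coefficients may depend on the other variables.
We abbreviate $\deg_{x_j}$ to~$\deg_j$.
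The whole construction rests on the expansion of a polynomial in the base~$s^b$.

\begin{lemma}\label{lem:Digits}
Let $b\geqslant1$, and let the germ~$F$ be independent of the variable~$w$.
A germ~$G$ with
\begin{equation}\label{eq:Digits}
\deg_wG<b,\qquad\deg_s\bigl(F+(w-s^b)G\bigr)<b
\end{equation}
exists if and only if $\deg_sF<b(b+1)$.
This germ is unique.
It depends only on $s$, $w$ and the variables on which $F$ depends.
\end{lemma}

\begin{proof}
Suppose that~\eqref{eq:Digits} holds.
Then $P=F+(w-s^b)G$ has the form $P=\sum_{i=0}^bP_iw^i$, where the~$P_i$ are independent of~$w$ and $\deg_sP_i<b$.
The definition of~$P$ is an identity between polynomials in~$w$, so we may substitute $w=s^b$ into it.
This gives
\begin{equation}\label{eq:Expansion}
F=\sum_{i=0}^bP_is^{bi}.
\end{equation}
Hence $\deg_sF<b(b+1)$.
The~$P_i$ are the consecutive blocks of $b$ coefficients of~$F$, so they are unique, and so is~$G$.
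Conversely, any~$F$ with $\deg_sF<b(b+1)$ has an expansion~\eqref{eq:Expansion} with $\deg_sP_i<b$.
Then $G=\sum_{i=1}^bP_i\,(w^i-s^{bi})/(w-s^b)$ satisfies~\eqref{eq:Digits}.
\end{proof}

Thus a condition of order $b(b+1)$ is replaced by two conditions of order~$b$, at the cost of one variable.
These two conditions can be treated in the same way, and both can use the \emph{same} next variable.

Fix $a\geqslant1$ and define $a_0=a$ and $a_k=a_{k-1}(a_{k-1}+1)$.
Then $a_k\geqslant a^{2^k}$.
For $0\leqslant k<j\leqslant n$ we define a linear system $\Sigma_{k,j}[F]$ for a function~$F$ and auxiliary unknowns.
The system $\Sigma_{0,j}[F]$ is the single equation $\p_j^aF=0$.
For $k\geqslant1$, the system $\Sigma_{k,j}[F]$ involves a new unknown~$G$ and consists of
\begin{equation}\label{eq:Tree}
\p_1G=\dots=\p_{k-1}G=0,\qquad
\Sigma_{k-1,k}[G],\qquad
\Sigma_{k-1,j}\bigl[F+(x_k-x_j^{a_{k-1}})G\bigr].
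\end{equation}
The two subsystems in~\eqref{eq:Tree} have disjoint sets of auxiliary unknowns.
So $\Sigma_{k,j}[F]$ has $2^k-1$ auxiliary unknowns, polynomial coefficients and order at most~$a$.

\begin{lemma}\label{lem:Tree}
Let $F$ be independent of $x_1,\dots,x_k$.
The system $\Sigma_{k,j}[F]$ can be solved for the auxiliary unknowns if and only if $\deg_jF<a_k$.
The solution is unique, and each of its components~$U$ satisfies $\deg_1U<a$.
\end{lemma}

\begin{proof}
The case $k=0$ is trivial.
Let $k\geqslant1$ and $b=a_{k-1}$.
By the first equations in~\eqref{eq:Tree}, the arguments of both subsystems are independent of $x_1,\dots,x_{k-1}$.
By induction, the subsystems are solvable, and then uniquely, if and only if
\[
\deg_kG<b,\qquad\deg_j\bigl(F+(x_k-x_j^b)G\bigr)<b.
\]
It remains to apply Lemma~\ref{lem:Digits} with $s=x_j$ and $w=x_k$.
The condition $\deg_1G<a$ is among the equations if $k=1$, and it follows from $\p_1G=0$ if $k\geqslant2$.
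\end{proof}

\begin{proposition}\label{pro:Scalar}
Let $n\geqslant2$, $a\geqslant1$ and $0\leqslant d\leqslant a^{2^{n-1}}$.
There is a linear system for one function~$\varphi$ of $n$ variables, with polynomial coefficients and of order less than $2^na$, whose solution space has dimension~$d$ at every point.
All its solutions satisfy $\deg_1\varphi<2^na$.
\end{proposition}

\begin{proof}
Consider the system
\[
\p_1F=\dots=\p_{n-1}F=0,\qquad\Sigma_{n-1,n}[F],\qquad\Sigma_{n-1,n}\bigl[x_n^{a_{n-1}-d}F\bigr],
\]
where the two subsystems have disjoint sets of auxiliary unknowns.
By Lemma~\ref{lem:Tree}, its solutions correspond bijectively to the polynomials $F(x_n)$ of degree less than~$d$.
It has $r=2^n-1$ unknowns $U^0,\dots,U^{r-1}$, including~$F$, and they all satisfy $\deg_1U^\mu<a$.

The formula $\varphi=\sum_\mu x_1^{a\mu}U^\mu$ identifies the tuples with $\deg_1U^\mu<a$ and the functions with $\deg_1\varphi<ra$.
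By Taylor's formula, the coefficient of~$x_1^l$ in such a function is
\[
\frac1{l!}\sum_{i=0}^{ra-l-1}\frac{(-x_1)^i}{i!}\,\p_1^{l+i}\varphi .
\]
Hence $U^\mu=T^\mu\varphi$, where the operators~$T^\mu$ have polynomial coefficients and order less than~$ra$.
Substitute these expressions into the system and add the equation $\p_1^{ra}\varphi=0$.
The resulting system has order less than $ra+a=2^na$ and all the required properties.
\end{proof}

Now regard the system of Proposition~\ref{pro:Scalar} as a system with $\tau$ additional independent variables.
Its general solution is a combination of $d$ fixed independent functions, whose coefficients are arbitrary functions of the new variables.
For $d\geqslant1$ it therefore has differential type~$\tau$ and typical dimension~$d$.
Further unknowns can be added and set to zero.
Together with Theorem~\ref{thm:Upper}, this proves the following.

\begin{theorem}\label{thm:Bezout}
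Let $c=n-\tau\geqslant2$ and $p\geqslant2^c$.
Among the linear systems of differential type~$\tau$ and of order at most~$p$, with $n$ independent variables and $m$ unknowns, the greatest typical dimension~$e$ satisfies
\[
\lfloor p/2^c\rfloor^{2^{c-1}}\leqslant e\leqslant\tfrac12(6mp)^{2^{c-1}}.
\]
In particular, for fixed $n$ and~$m$ the greatest finite rank grows as $p^{2^{n-1}}$.
\end{theorem}

\section{Determining equations for Lie symmetries}\label{sec:DetEqs}

A direct application of Theorem~\ref{thm:Upper} to the determining system gives the exponent $2^{N-1}$.
For a scalar equation this is twice the exponent in~\eqref{eq:Main}.
The gap is closed by the fact that the solutions form a Lie algebra.

\begin{theorem}\label{thm:AlgebraBound}
If the maximal Lie invariance algebra of a system~\eqref{eq:Solved} is finite-dimensional, then its dimension is at most $\frac12(18Np)^{2^{N-2}}$, where $N=n+m$.
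\end{theorem}

\begin{proof}
Complexification does not change the rank of the determining system, so we assume that $\KK=\mathbb C$.
Let $\mathfrak g=\mathfrak g_\Theta\ne\{0\}$.

There is a nonzero $Q^0\in\mathfrak g$ with $(\ad Q^0)^3=0$.
Indeed, if the radical of~$\mathfrak g$ is nonzero, then the last nonzero term of its derived series is an Abelian ideal of~$\mathfrak g$.
Any element~$Q^0$ of this ideal satisfies $(\ad Q^0)^2=0$.
If $\mathfrak g$ is semisimple, we take a highest root vector of one of its simple ideals.

Pass to a nearby generic point at which $Q^0$ does not vanish.
Choose local coordinates $(y,\zeta)\in\mathbb C^{N-1}\times\mathbb C$ centered at this point in which $Q^0=\p_\zeta$.
In these coordinates the determining system is still linear and of order at most~$p$.
The condition $(\ad Q^0)^3=0$ means that the tuple of components of any $Q\in\mathfrak g$ has the form
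\[
Q=Q_0(y)+\zeta Q_1(y)+\zeta^2Q_2(y).
\]
Substitute this expression into the determining system and expand in powers of~$\zeta$.
We obtain a linear system of order at most~$p$ with $N-1$ independent variables and $3N$ unknowns.
Its solutions near any point give solutions of the determining system, so its rank is finite.
At the origin it has $\dim\mathfrak g$ independent solutions, so its rank is at least $\dim\mathfrak g$.
Theorem~\ref{thm:Upper}(a) now gives the bound.
\end{proof}

The next theorem concerns arbitrary classes and includes infinite-dimensional algebras.
The finiteness of the partition is in essence known from differential elimination~\cite{frei20,lisl06,reid91}.
What we add is the explicit bound on the number of cases.

\begin{theorem}\label{thm:Finite}
Fix $n$, $m$, $p$ and the splitting of the derivatives into $v$ and~$w$ in~\eqref{eq:Solved}.
One can compute a finite set of differential polynomials in~$\Theta$ such that the dimension function of~$\mathfrak g_\Theta$ depends only on which of them vanish identically.
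Hence any class of systems~\eqref{eq:Solved} splits into finitely many parts on which this function is constant and which are not mixed by point transformations.
The algebras~$\mathfrak g_\Theta$ have at most $(12Np)^{2^N}$ different dimension polynomials.
\end{theorem}

\begin{proof}
Regard the components of~$Q$ as functions of $(z,v)$, and supplement~\eqref{eq:Criterion} with the equations $Q_v=0$.
This linear system has the same solutions as the determining system and thus the same dimension function.
Its coefficients are fixed polynomials in~$v$, $\Theta$ and the first derivatives of~$\Theta$.
So each of its spaces~$I_k$ is the row space of a fixed matrix of differential polynomials in~$\Theta$.

A derivative is the leader of an element of~$I_k$ if and only if its column is $K$-independent of the columns of all higher derivatives.
This is decided by which minors of the matrix vanish identically.
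By Theorem~\ref{thm:Upper}(c), it suffices to take the minors for $k\leqslant\kappa$, where $\kappa$ is computed for the system in the variables $(z,v)$.
The invariance of the dimension function was noted in Section~\ref{sec:Background}.
The last assertion is Theorem~\ref{thm:Upper}(b) applied to the determining system in the variables~$z$.
\end{proof}

\section{Equations with large invariance algebras}\label{sec:Extremal}

We now realize the solution spaces of Section~\ref{sec:Lower} as maximal Lie invariance algebras of single equations.
Let $n\geqslant2$ and $p\geqslant2^n+n$, and put
\[
q=p-n,\qquad a=\lfloor q/2^n\rfloor,\qquad 0\leqslant d\leqslant a^{2^{n-1}}.
\]
Take the system of Proposition~\ref{pro:Scalar} and add its consequence $\p_1^q\varphi=0$.
After removing redundant equations, we can write it as
\begin{equation}\label{eq:LSystem}
L_1\varphi=\dots=L_S\varphi=0,\qquad L_1=\p_1^q,
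\end{equation}
where the operators~$L_j$ have order at most~$q$ and are linearly independent over the field of rational functions.
They are then also independent over germs of analytic functions.
Consider the semilinear equation of order~$p$
\begin{equation}\label{eq:Extremal}
M(\p)u=\Phi:=\sum_{j=1}^S(L_ju)^2+(L_1u)^4+(L_1u)^6+\sum_{i=1}^nx_i(L_1u)^{2i+6},
\end{equation}
where $M(k)=k_1^qk_2\cdots k_n(k_1+\dots+k_n)$.

\begin{lemma}\label{lem:Rigid}
The maximal Lie invariance algebra of the equation~\eqref{eq:Extremal} consists of the vector fields $\varphi(x)\p_u$, where $\varphi$ is a solution of~\eqref{eq:LSystem}.
\end{lemma}

\begin{proof}
These vector fields are symmetries, since $M(\p)$ is a left multiple of~$L_1$.
Conversely, let $Q=\xi^i(x,u)\p_i+\eta(x,u)\p_u$ be a symmetry.
We sum over repeated indices, write $u_\alpha=\p^\alpha u$ and denote the total derivatives by~$\DD_j$.
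For $|\alpha|=p$, the coefficient of $\p_{u_\alpha}$ in~$Q_{(p)}$ is
\[
(\eta_u-\xi^i_uu_i)u_\alpha-\sum_{i,j}\alpha_j(\DD_j\xi^i)u_{\alpha-e_j+e_i}+\text{terms of order less than }p.
\]
Hence the invariance criterion reads $Q_{(p)}(M(\p)u-\Phi)=\Lambda(M(\p)u-\Phi)$ with a multiplier~$\Lambda$ of order at most one.
Its terms of order~$p$ show that the derivation
\[
X=(\DD_j\xi^i)\,k_i\,\p/\p k_j
\]
maps $M(k)$ to a multiple of itself.
Since $X(M)/M$ has no poles, $X$ maps each linear factor of~$M$ to a multiple of itself.
The factors~$k_j$ give $\DD_j\xi^i=0$ for $i\ne j$.
As $n\geqslant2$, each~$\xi^i$ is a function of~$x_i$ alone.
The factor $k_1+\dots+k_n$ then gives $\p_1\xi^1=\dots=\p_n\xi^n$.
Therefore $\xi^i=\gamma x_i+\delta_i$ with constants $\gamma$ and~$\delta_i$.

The coefficient of $\p_{u_\alpha}$ in~$Q_{(p)}$ is now $\DD^\alpha\eta-\gamma|\alpha|u_\alpha$, and $\Lambda=\eta_u-p\gamma$.
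The order of~$\Phi$ is $q\leqslant p-2$.
So the terms of order $p-1$ in the invariance criterion give
\[
(\DD_j\eta_u)\,\p M/\p k_j=0.
\]
By the same argument with poles, the derivation $(\DD_j\eta_u)\,\p/\p k_j$ annihilates each linear factor of~$M$.
Thus $\DD_j\eta_u=0$ for all~$j$, and $\eta=\lambda u+\varphi(x)$ with a constant~$\lambda$.
The criterion reduces to
\begin{equation}\label{eq:Rest}
(\lambda-p\gamma)\Phi+M(\p)\varphi=Q_{(p)}\Phi,
\qquad\text{where}\quad Q_{(p)}(L_1u)=(\lambda-q\gamma)L_1u+L_1\varphi.
\end{equation}
We split~\eqref{eq:Rest} by the degree of homogeneity in $u$ and its derivatives.
On the right-hand side, $\varphi$ occurs only in terms of odd degree.
The degrees $4$ and~$6$ give
\[
\lambda-p\gamma=4(\lambda-q\gamma)=6(\lambda-q\gamma).
\]
Since $p\ne q$, we get $\gamma=\lambda=0$.
The degree $2i+6$ then gives $\delta_i=0$.
Finally, the degree~$1$ gives $\sum_j(L_j\varphi)L_ju=0$, and the independence of the operators~$L_j$ implies~\eqref{eq:LSystem}.
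\end{proof}

Combining Lemma~\ref{lem:Rigid} with Theorem~\ref{thm:AlgebraBound} for $N=n+1$, we arrive at the main result.

\begin{theorem}\label{thm:Main}
Let $n\geqslant2$ and $p\geqslant2^n+n$.
Consider single differential equations of order~$p$ for one function of $n$ variables, over $\mathbb R$ or~$\mathbb C$.
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] The maximal Lie invariance algebra of such an equation is either infinite-dimensional or has dimension at most $\bigl(18(n+1)p\bigr)^{2^{n-1}}$.
\item[\rm(b)] Every integer~$d$ with $0\leqslant d\leqslant\lfloor(p-n)/2^n\rfloor^{2^{n-1}}$ is the dimension of the maximal Lie invariance algebra of a semilinear polynomial equation of this kind.
\end{enumerate}
Consequently, for fixed~$n$ and $p\to\infty$, both $\dmax(n,p)$ and the number of finite dimensions that occur lie between two positive constant multiples of $p^{2^{n-1}}$.
\end{theorem}

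Table~\ref{tab:Exponents} compares this exponent with the earlier ones.

\begin{table}[htb]\centering\small\renewcommand{\arraystretch}{1.3}
\caption{Exponents of~$p$ in bounds for finite dimensions.\label{tab:Exponents}}
\vspace{1ex}
\begin{tabular}{|l|c|c|c|c|c|}
\hline
Number of independent variables & $2$ & $3$ & $4$ & $5$ & $n$\\
\hline
Linear systems with constant coefficients, exact & $2$ & $3$ & $4$ & $5$ & $n$\\
General linear systems, upper bound from~\cite{grig05} & $16$ & $96$ & $512$ & $2560$ & $2n4^{n-1}$\\
General linear systems, exact (Theorem~\ref{thm:Bezout}) & $2$ & $4$ & $8$ & $16$ & $2^{n-1}$\\
Symmetries of scalar equations, exact (Theorem~\ref{thm:Main}) & $2$ & $4$ & $8$ & $16$ & $2^{n-1}$\\
\hline
\end{tabular}
\end{table}

\section{Nonlinear wave equations}\label{sec:Wave}

In Theorem~\ref{thm:Main} the order is large in comparison with the number of variables.
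We now show that doubly exponential growth already occurs for real second-order equations of the form
\begin{equation}\label{eq:WaveND}
u_{tt}=\sum_{i,j=1}^nf^{ij}(x,\nabla u)u_{x_ix_j}+g(x,\nabla u),
\end{equation}
where $x=(x_1,\dots,x_n)$ and the matrix $(f^{ij})$ is positive definite.
In this section $n$ denotes the number of space variables.

The systems~\eqref{eq:Tree} have too many unknowns for this purpose.
We therefore merge their two subsystems into one, at the cost of two more variables per step.

\begin{lemma}\label{lem:FirstOrder}
Let $k\geqslant1$ and $1\leqslant d\leqslant2^{2^k}$.
There is a first-order linear system with polynomial coefficients, $3k+2$ independent variables and $4k+2$ unknowns, whose solution space has dimension~$d$ at every point.
\end{lemma}

\begin{proof}
We construct first-order systems~$\Pi_k$ with $3k+1$ variables and $4k+1$ unknowns.
Each has a distinguished variable~$s_k$ and a distinguished unknown~$F_k$.
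The component~$F_k$ will identify the solutions of~$\Pi_k$ with the polynomials in~$s_k$ of degree less than a number~$l_k$.
If the unknowns are allowed to depend on additional variables, the coefficients of this polynomial become arbitrary functions of them.

Let $\Pi_0$ be the equation $\p_{s_0}F_0=0$, so that $l_0=1$.
Given~$\Pi_k$, write $\sigma=s_k$ and $b=l_k+1$.
Add three variables $s=s_{k+1}$, $w$, $\ve$ and four unknowns $F=F_{k+1}$, $G$, $H$, $\tilde H$.
Impose the first-order equations stating that $F$ depends only on~$s$, that $G$ depends only on $(s,w)$, and that $H$ and~$\tilde H$ depend only on $(\sigma,s,w)$.
The system $\Pi_{k+1}$ consists of these equations, the system~$\Pi_k$ and
\begin{gather*}
F_k=H+\ve\tilde H,\qquad
(\p_\sigma-\p_w)(G+\sigma H)=0,\\
(\p_\sigma-\p_s)\bigl(F+(w-s^b)G+\sigma\tilde H\bigr)=0.
\end{gather*}
Together with~$\Pi_k$, the first of these equations says exactly that $\deg_\sigma H<l_k$ and $\deg_\sigma\tilde H<l_k$.
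Comparing powers of~$\sigma$, we see that the second equation is then equivalent to
\[
G+\sigma H=\sum_{i<b}\frac{\sigma^i}{i!}\p_w^iG,\qquad\p_w^bG=0.
\]
In the same way, the third equation determines~$\tilde H$ and requires that $\deg_s(F+(w-s^b)G)<b$.
By Lemma~\ref{lem:Digits}, the system $\Pi_{k+1}$ has the required property with $l_{k+1}=(l_k+1)(l_k+2)$.
In particular, $l_k\geqslant2^{2^k}$ for $k\geqslant1$.

Finally, add to~$\Pi_k$ one variable~$\ve$, one unknown~$F$ that is required to depend only on~$s_k$, and the equation $F_k=(1+\ve s_k^{\,l_k-d})F$.
The solutions then correspond to the polynomials~$F$ of degree less than~$d$.
\end{proof}

We convert this system, taken over~$\mathbb C$, into a real second-order system for one function in two steps.

First, denote its variables by~$\zeta_l$ and its unknowns by $U^1,\dots,U^r$, and introduce new variables $y_1,\dots,y_r$.
For a holomorphic function $\Psi(\zeta,y)$ impose the equations
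\[
\Psi_{y_iy_j}=0,\qquad\p_{\zeta_l}\Bigl(\Psi-\sum_iy_i\Psi_{y_i}\Bigr)=0,
\]
together with the equations of Lemma~\ref{lem:FirstOrder} for $U^i=\Psi_{y_i}$.
The solutions are the functions $\Psi=\mathrm{const}+\sum_iy_iU^i(\zeta)$, and they form a complex space of dimension $d+1$.
This second-order system has $\nu=7k+4$ variables and does not contain~$\Psi$ undifferentiated.

Second, identify $\mathbb C^\nu$ with~$\mathbb R^{2\nu}$ and require a real function~$\varphi$ to be pluriharmonic.
Locally this means that $\varphi=\Psi+\bar\Psi$, where $\Psi$ is holomorphic and unique up to an imaginary constant.
All holomorphic derivatives of positive order of $\varphi$ and~$\Psi$ coincide.
Hence the real and imaginary parts of the equations for~$\Psi$ become real equations for~$\varphi$.

Let $n\geqslant2\nu+1=14k+9$.
Take $x_1,\dots,x_{2\nu}$ as the coordinates on~$\mathbb R^{2\nu}$, and add the equations $\varphi_{x_i}=0$ for $2\nu<i<n$.
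We obtain a real system $L_1\varphi=\dots=L_S\varphi=0$ in the variables $x_1,\dots,x_{n-1}$.
It has order two, polynomial coefficients and no terms of order zero.
Its solution space has dimension $2d+1$ and consists of harmonic functions.
Near the origin, the equation
\begin{equation}\label{eq:WaveExample}
u_{tt}=\Delta u+\sum_{j=1}^Sx_n^jL_ju+u_{x_n}^3
\end{equation}
belongs to the class~\eqref{eq:WaveND}.

\begin{lemma}\label{lem:WaveAlgebra}
The maximal Lie invariance algebra~$\mathfrak g$ of the equation~\eqref{eq:WaveExample} satisfies
\[
4d+2\leqslant\dim\mathfrak g\leqslant4d+2+\tfrac12(n+2)(n+3).
\]
\end{lemma}

\begin{proof}
Put $x_0=t$, and let the indices $i$, $j$ and~$l$ run from $0$ to~$n$.
Write the equation as $E=0$, and let $G^{ij}(x)u_{ij}$ be the principal part of~$E$.
For a symmetry $Q=\xi^i\p_i+\eta\p_u$, the second-order terms of the invariance criterion show that the matrix
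\[
\xi^l\p_lG^{ij}-G^{lj}\DD_l\xi^i-G^{il}\DD_l\xi^j
\]
is proportional to~$G^{ij}$.
Differentiating with respect to~$u_l$, we find that $G^{lj}\xi^i_u+G^{il}\xi^j_u$ is proportional to~$G^{ij}$ for each~$l$.
This matrix has rank at most two, whereas $(G^{ij})$ has rank $n+1\geqslant3$.
So it vanishes, and $\xi^i_u=0$.
The proportionality condition now says that $\xi^i\p_i$ is a conformal vector field of a Lorentzian metric in dimension $n+1$.
It is classical that such vector fields form a space of dimension at most $\frac12(n+2)(n+3)$.

It remains to find the symmetries $Q=\eta\p_u$.
For them, the criterion reads $Q_{(2)}E=\eta_uE$.
The coefficient of~$u_{x_n}^3$ gives $3\eta_u=\eta_u$, and so $\eta=\eta(t,x)$.
The coefficient of~$u_{x_n}^2$ gives $\eta_{x_n}=0$.
We are left with
\[
\eta_{tt}=\Delta\eta+\sum_{j=1}^Sx_n^jL_j\eta.
\]
Splitting with respect to~$x_n$ yields $L_j\eta=0$ for all~$j$.
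Hence $\Delta\eta=0$ and $\eta_{tt}=0$.
Thus $\eta=\varphi^0+t\varphi^1$, where $\varphi^0$ and~$\varphi^1$ are arbitrary solutions of the system $L_j\varphi=0$.
These symmetries form a space of dimension $4d+2$.
\end{proof}

By Lemma~\ref{lem:WaveAlgebra}, a given value of $\dim\mathfrak g$ arises from at most $1+(n+2)(n+3)/8\leqslant n^2$ values of~$d$.
Together with Theorems~\ref{thm:AlgebraBound} and~\ref{thm:Finite} for $N=n+2$ and $p=2$, this gives the following result.

\begin{theorem}\label{thm:Wave}
Let $n\geqslant23$ and $k=\lfloor(n-9)/14\rfloor$.
In the class~\eqref{eq:WaveND} of wave equations with $n$ space variables, the greatest finite dimension of a maximal Lie invariance algebra lies between $2^{2^k}$ and $(36(n+2))^{2^n}$.
The maximal Lie invariance algebras in this class have at least $2^{2^k}/n^2$ different finite dimensions and at most $(24(n+2))^{2^{n+2}}$ different dimension polynomials.
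Both lower bounds already hold for semilinear equations with polynomial coefficients and a cubic nonlinearity.
\end{theorem}

\begin{remark}
Algebras of different dimensions belong to different cases of a classification list, whichever of the usual point equivalences is used~\cite[Section~3]{bihl12}.
So the lower bounds of Theorems~\ref{thm:Main} and~\ref{thm:Wave} apply to any such list, regardless of the method by which it is obtained.
\end{remark}

\section{Conclusion}\label{sec:Conclusion}

The two questions of the introduction now have quantitative answers.
For scalar equations in $n$ variables, the greatest finite symmetry dimension and the number of finite dimensions both grow as $p^{2^{n-1}}$.
Any class of bounded order splits into finitely many cases according to the dimension function, and the classifying conditions can be computed.
The number of dimension polynomials is at most doubly exponential in the number of variables, and growth of this kind occurs for wave equations.

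The examples also show why short lists such as that for the class~\eqref{eq:Wave1D} do not persist in many dimensions.
The large algebras consist mainly of the vector fields $\varphi(x)\p_u$, which come from equivalence transformations of the class~\eqref{eq:WaveND}.
In one space dimension, nonlinearity forces $\varphi$ to be constant for any symmetry of this form, which is one of the restrictions on appropriate subalgebras found in~\cite{bihl12}.
In many dimensions, $\varphi$ can be subject to the overdetermined linear systems constructed above.
Thus the growth appears already among the extensions that are covered by preliminary group classification.

Several problems are not settled here.
We have determined exponents but not the optimal constants, not even for $n=2$.
For systems with $m\geqslant2$ dependent variables, Theorem~\ref{thm:AlgebraBound} gives the exponent $2^{n+m-2}$, and we do not know the exact one.
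Theorem~\ref{thm:Finite} separates the cases by their dimension functions, but it does not provide normal forms within a case.
Finally, Theorem~\ref{thm:Bezout} gives the order of growth in Kolchin's problem only for linear systems.
For arbitrary components of nonlinear systems, a large gap remains between our lower bound and the upper bounds of~\cite{leon19}.

\end{document}
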